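\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\DeclareMathOperator*{\argmin}{argmin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Bilevel programs with convex lower level]{Value functions of polynomial bilevel programs\\ with convex lower level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polynomial bilevel program minimizes a polynomial $P(x,\cdot)$ over the set of minimizers of a second polynomial $Q(x,\cdot)$ on a box $Y\subset\rr^m$. We determine which functions of $x\in\rr^n$ arise as optimal values when $Q(x,\cdot)$ is convex. For bounded boxes they are exactly the lower semicontinuous, locally bounded semialgebraic functions, and $Q$ can be taken separable. For unbounded boxes they are all semialgebraic functions with values in $[-\infty,+\infty]$, and $Q$ can be taken quadratic. This closes a gap left by Bolte, Le, Pauwels and Vaiter, who realized piecewise polynomial functions. We also settle the case $Y=\rr^m$. Finally, we show that an obstruction appears if $P(x,\cdot)$ has to be constant on the set of minimizers: near a generic point, the value must then be the only real root of its minimal polynomial. Locally this condition is also sufficient.
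\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns optimization problems whose feasible set is the solution set of another optimization problem, called the lower level. We ask whether convexity of the lower level restricts the way in which the optimal value can depend on parameters. For polynomial data and box constraints we show that it does not: every value function of an arbitrary program is also the value function of a program with convex lower level. We then identify the restriction that does appear when the lower level alone determines the value.

\subsection{Notation and earlier results}

Let $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_m)$. A \emph{box} is a product of nonempty closed intervals, bounded or not. A \emph{program} is a triple $(P,Q,Y)$, where $P,Q\in\rr[x,y]$ and $Y\subset\rr^m$ is a box. The number $m$ is arbitrary. Put
\[
\Theta(x)=\argmin_{y\in Y}Q(x,y),\qquad \vf(x)=\inf\{P(x,y):y\in\Theta(x)\},
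\]
with $\inf\emptyset=+\infty$. We call $\vf:\rr^n\to[-\infty,+\infty]$ the \emph{value function} of the program. The optimistic bilevel problem consists in minimizing $\vf$. The pessimistic value, defined with a supremum, is obtained by a change of signs, so we do not treat it separately.

A program is called \emph{convex} if $Q(x,\cdot)$ is convex on $\rr^m$ for every $x\in\rr^n$. No condition is imposed on $P$. In this case $\Theta(x)$ is described by first order conditions, which is used in the semidefinite method of V.~Jeyakumar, J.~B.~Lasserre, G.~Li and T.~S.~Pham \cite{JLLP} (see also \cite{NWY}).

J.~Bolte, Q.-T.~Le, E.~Pauwels and S.~Vaiter \cite[Section 2]{BLPV} determined the value functions of arbitrary programs. They showed that the following necessary conditions are also sufficient when $Q$ is allowed to be nonconvex.

\begin{fact}[{\cite[Section 2.1]{BLPV}}]\label{necessary}
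The value function of a program is semialgebraic. If $Y$ is bounded, then it is moreover real valued, lower semicontinuous and locally bounded.
\end{fact}

Here a function with infinite values is semialgebraic if its finite part and the sets $\vf^{-1}(\pm\infty)$ are. For convex programs the same authors proved that every piecewise polynomial function occurs \cite[Theorem 2.18]{BLPV}. They reached a sharper description only after replacing the box by a general compact convex semialgebraic set. For boxes, the exact class was left undetermined, between piecewise polynomial and semialgebraic functions.

Related inverse problems have been solved in other categories. M.~Baes, M.~Diehl and I.~Necoara \cite{BDN} obtained continuous maps from parametric convex programs whose data need not be polynomial. A.~B.~Hempel, P.~J.~Goulart and J.~Lygeros \cite{HGL} obtained continuous piecewise affine maps from parametric linear programs.

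\subsection{Main results}

In Section \ref{secbounded} we prove (Theorem \ref{bounded}) that for a function $\vf:\rr^n\to\rr$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\vf$ is semialgebraic, lower semicontinuous and locally bounded,
\item[(ii)] $\vf$ is the value function of a convex program on a bounded box.
\end{enumerate}
The lower level can be chosen to split into independent problems in one variable:
\begin{equation}\tag{S}\label{separable}
Y=[0,1]^m,\qquad Q(x,y)=\sum_{i=1}^m\big(q_i(x)y_i^d-p_i(x)y_i\big),
\end{equation}
where $d\ge2$ is even, $p_i,q_i\in\rr[x]$, and each $q_i$ is a sum of squares.

In Section \ref{secunbounded} we prove (Theorem \ref{unbounded}) that every semialgebraic function $\vf:\rr^n\to[-\infty,+\infty]$ is the value function of a convex program on an unbounded box, with $Q$ quadratic in $y$. One can take $Y=\rr^m$ exactly when $\vf^{-1}(+\infty)$ is Zariski constructible.

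Fact \ref{necessary} does not use convexity. Hence these descriptions remain valid if $Q(x,\cdot)$ is only required to be convex on $Y$. We give no bounds for $m$ or for the degrees of the resulting polynomials.

\subsection{Programs without selection}

In both constructions the upper level makes a real choice inside $\Theta(x)$. Section \ref{secselection} shows that this is unavoidable. By Theorem \ref{selection}, an algebraic function is given near a generic point by a convex lower level with $P(x,\cdot)$ constant on $\Theta(x)$ if and only if it has no other real conjugate there. For instance, $\sqrt{1+x^2}$ is the value function of a convex program, but not of one whose lower level is strictly convex on $\rr^m$.

\subsection{Method}

The bounded case is the difficult one, for two reasons. First, a penalty cannot have a weight that blows up near a singularity of $\vf$. We deal with this by letting the lower level compute odd roots of bounded rational functions. In these coordinates bounded weights suffice (Sections \ref{secminima} and \ref{secfields}). Second, at a point of indeterminacy of such a rational function the set $\Theta(x)$ acquires unwanted points, and these must not lower the value. We control them by induction along specializations in the real spectrum.

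Several ingredients come from earlier work. Encoding sign conditions in a convex lower level is the method of \cite[Section 2.3]{BLPV}. Our penalties are of the type introduced by R.~Fletcher \cite{Fletcher}. Proposition \ref{fields} is a relative of the preparation theorem of J.-M.~Lion and J.-P.~Rolin \cite{LR}, and the use of valuations and compactness to obtain piecewise formulas follows L.~van den Dries, A.~Macintyre and D.~Marker \cite{DMM}. In Section \ref{secselection} we use the convexifying multiplier $(1+t^2)^N$ of K.~Kurdyka and S.~Spodzieja \cite{KS}.

\section{Semialgebraic sets and the real spectrum}

We collect some standard results from \cite{BCR}. A \emph{basic open} set is a set of the form $\{h_1>0,\ldots,h_s>0\}$ with polynomials $h_j$. \emph{Basic closed} sets are defined in the same way by weak inequalities.

\begin{fact}[{\cite[Section 2.7]{BCR}}]\label{finiteness}
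An open (respectively closed) semialgebraic subset of $\rr^n$ is a finite union of basic open (respectively basic closed) sets.
\end{fact}

\begin{fact}[{\cite[Section 2.6]{BCR}}]\label{growth}
Let $Z\subset\rr^l$ be closed and semialgebraic.
\begin{enumerate}
\item[(a)] A locally bounded semialgebraic function on $Z$ is bounded in absolute value by $C(1+|z|^2)^N$ for some $C,N$.
\item[(b)] If $g,t$ are polynomials and $t$ vanishes on $Z\cap\{g=0\}$, then $|t|^k\le C(1+|z|^2)^N|g|$ on $Z$ for some $C>0$ and positive integers $k,N$.
\end{enumerate}
\end{fact}

A point $\alpha$ of the \emph{real spectrum} of $\rr[x]$ is a prime ideal $\gp_\alpha$ together with an ordering of the fraction field $K_\alpha$ of $\rr[x]/\gp_\alpha$. Let $R_\alpha$ be the real closure of $K_\alpha$, let $x(\alpha)\in K_\alpha^n$ be the class of $x$, and let $V_\alpha\subset\rr^n$ be the zero set of $\gp_\alpha$.

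A semialgebraic set $S\subset\rr^n$ \emph{contains} $\alpha$ if $x(\alpha)$ satisfies in $R_\alpha$ a formula defining $S$. A semialgebraic function $g:S\to\rr$ then has a value $g(\alpha)\in R_\alpha$. By the Tarski--Seidenberg principle, a first order property that holds at all points of $S$ also holds at $\alpha$.

A point $\beta$ is a \emph{specialization} of $\alpha$ if $p(\alpha)\ge0$ implies $p(\beta)\ge0$ for all $p\in\rr[x]$. Equivalently, $p(\beta)>0$ implies $p(\alpha)>0$.

\begin{fact}[{\cite[Sections 7.1, 7.2]{BCR}}]\label{spectrum}
{\rm (a)} If every point of the real spectrum is contained in a member of a family of semialgebraic sets, then finitely many members cover $\rr^n$.

{\rm (b)} The specializations of $\alpha$ form a finite chain under specialization, beginning with $\alpha$.
\end{fact}

\begin{lemma}\label{neighbourhood}
Let $W,T$ be semialgebraic sets containing $\alpha$, with $W$ open. Then some basic open set $U\subset W$ contains $\alpha$ and satisfies $U\cap V_\alpha\subset T$.
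\end{lemma}

\begin{proof}
By Fact \ref{finiteness} there is a basic open set $U'\subset W$ containing $\alpha$. The set $T$ is a finite union of sets $\{g=0,h_1>0,\ldots,h_s>0\}$, and one of them contains $\alpha$. For that one, $g\in\gp_\alpha$, so $g$ vanishes on $V_\alpha$. Take $U=U'\cap\{h_1>0,\ldots,h_s>0\}$.
\end{proof}

\section{Minima of polynomials on boxes}\label{secminima}

Here we study what the upper level can compute by itself. For a bounded box $D$, let $\cM(D)$ be the set of functions
\[
D\ni y\mapsto\min_{z\in Z}P(y,z),
\]
where $P$ is a polynomial and $Z$ is a bounded box of any dimension. These functions are continuous and semialgebraic. Put
\[
\cA(D)=\{f: f\in\cM(D)\ \text{and}\ -f\in\cM(D)\}.
\]
We regard $\cA(D)$ as a subset of $\cA(D\times D')$ for any bounded box $D'$.

\begin{lemma}\label{algebra}
The set $\cA(D)$ is an $\rr$-algebra containing the polynomials.
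\end{lemma}

\begin{proof}
Using disjoint sets of variables $z$, we see that $\cM(D)$ is a convex cone. So $\cA(D)$ is a vector space. If $f=\min_zP$ and $g=\min_{z'}P'$ are nonnegative, then $P$ and $P'$ are nonnegative on their boxes, and $fg=\min_{z,z'}PP'\in\cM(D)$. For arbitrary $f,g\in\cA(D)$ and a large constant $c$ it follows that
\[
fg=(f+c)(g+c)-cf-cg-c^2\in\cM(D).
\]
The same argument applies to $(-f)g$.
\end{proof}

\begin{lemma}\label{penalty}
Let $I$ be a compact interval, $G,H\in\cA(D\times I)$ and $g:D\to\rr$. Suppose that $H(y,\cdot)$ has a zero in $I$ for each $y\in D$, and that for some constant $C$,
\[
|g(y)-G(y,z)|\le C\,H(y,z)^2\quad\text{on }D\times I.
\]
Then $g\in\cA(D)$.
\end{lemma}

\begin{proof}
For both signs we have $\pm g=\min_{z\in I}(\pm G+CH^2)$. The function being minimized belongs to $\cM(D\times I)$ by Lemma \ref{algebra}.
\end{proof}

\begin{prop}\label{operations}
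Let $f\in\cA(D)$. The following functions belong to $\cA(D)$:
\begin{enumerate}
\item[(a)] $\max\{f,0\}^2$;
\item[(b)] $1/f$, if $f>0$;
\item[(c)] $f^{l/k}$, if $0\le f\le1$ and $k,l$ are positive integers with $l\ge2k$;
\item[(d)] the root $\theta(y)\in[-1,1]$ of $H(y,\cdot)$, if $H\in\cA(D)[z]$ satisfies $H(y,-1)\le0\le H(y,1)$ and $\partial_zH\ge1/2$ on $D\times[-1,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $c\ge\max|f|$ we have
\[
\max\{f,0\}^2=\min_{z\in[0,c]}(f+z)^2,\qquad -\max\{f,0\}^2=\min_{z\in[0,c]}(z^2-2zf).
\]

(b) Apply Lemma \ref{penalty} with $I=[0,\max 1/f]$, $G=2z-fz^2$ and $H=1-fz$. Indeed, $1/f-G=H^2/f$.

(c) Take $I=[0,1]$, $H=f-z^k$ and $G=z^l+\frac lk z^{l-k}H$. The required estimate is Taylor's formula at $z^k$ for the function $s^{l/k}$, which is of class $C^2$ on $[0,1]$.

(d) Take $I=[-1,1]$ and $G=z-H/\partial_zH$. This function lies in $\cA(D\times I)$ by (b). Taylor's formula gives $|\theta-G|\le C|z-\theta|^2$, and $|z-\theta|\le2|H|$.
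\end{proof}

\section{Bounded elements of a real closure}\label{secfields}

Let $K\supset\rr$ be an ordered field with real closure $R$. Denote by $\cO$ the set of elements of $R$ that are bounded in absolute value by a real number. It is a valuation ring. Its maximal ideal $\gm$ consists of the infinitesimals, and $\cO=\rr\oplus\gm$. Let $v$ be the corresponding valuation. A semialgebraic function and its extension to $R$ are denoted by the same letter.

We need two classical results (see \cite[Section 43]{Nagata} and \cite[Chapters 3--5]{EP}). Recall that a local ring is \emph{henselian} if every simple root, in the residue field, of a monic polynomial over the ring lifts to a root in the ring.

\begin{fact}\label{valuations}
{\rm (a)} The henselization of a valuation ring $A$ is a henselian valuation ring, algebraic over $A$, with the same value group and residue field. Every local homomorphism from $A$ to a henselian local ring extends to a local homomorphism of the henselization.

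{\rm (b)} A finite extension of a henselian valued field is henselian. In residue characteristic zero, its degree is the product of the ramification index and the residue degree.
\end{fact}

\begin{prop}\label{fields}
For every $t\in\cO$ there are $b_1,\ldots,b_m\in K$ with $0\le b_i\le1$, odd positive integers $k_1,\ldots,k_m$, and $F\in\cA([0,1]^m)$ such that
\begin{equation}\label{formB}
t=F\big(b_1^{1/k_1},\ldots,b_m^{1/k_m}\big).
\end{equation}
\end{prop}

\begin{proof}
Let $B$ be the set of all elements of the form \eqref{formB}. By Lemma \ref{algebra} it is an $\rr$-subalgebra of $\cO$. We prove that $B=\cO$ in three steps.

\emph{Step 1. If $b\in K\cap\cO$, $b\ge0$ and $k\ge1$, then $b^{1/k}\in B$.}
After multiplication by a positive real number we may assume $b\le1$. Choose an odd $l\ge2k$. Then $b^{1/k}=(b^{1/l})^{l/k}$, and Proposition \ref{operations}(c) applies. In particular $K\cap\cO\subset B$.

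\emph{Step 2. The ring $B$ is a henselian local ring with maximal ideal $B\cap\gm$.}
We first show that for $a_0,\ldots,a_d\in B\cap\gm$ the equation
\begin{equation}\label{smallequation}
z+\sum_{j=0}^d a_jz^j=0
\end{equation}
has a root in $B\cap\gm$. Concatenating the arguments, write $a_j=F_j(u)$ with one tuple $u=(b_i^{1/k_i})_i$.

Let $\ve>0$ be real. Let $\sigma:\rr\to\rr$ be the $C^1$ function with $\sigma(0)=0$ whose derivative equals $1$ on $[-\ve,\ve]$, vanishes outside $[-2\ve,2\ve]$, and is affine on the two remaining intervals. Then $|\sigma|\le2\ve$, and $\sigma$ is a linear combination of $1$ and four functions $\max\{s-c,0\}^2$. By Proposition \ref{operations}(a), $\sigma\circ F_j\in\cA([0,1]^m)$. Moreover $\sigma(a_j)=a_j$, since $a_j$ is infinitesimal. For small $\ve$ the polynomial
\[
H(y,z)=z+\sum_{j=0}^d\sigma(F_j(y))z^j
\]
satisfies the assumptions of Proposition \ref{operations}(d). So $\theta(u)\in B$ solves \eqref{smallequation}. As $|\theta(u)|\le1$, the equation shows that $\theta(u)\in\gm$.

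Let $a\in B\cap\gm$. A root of $z+az+a=0$ satisfies $(1+a)(1+z)=1$. Since $B=\rr\oplus(B\cap\gm)$, it follows that $B$ is local with maximal ideal $B\cap\gm$.

Now let $f\in B[z]$, and let $c\in\rr$ be a simple root of its reduction. Up to a unit factor,
\[
f(c+z)=f_0+z+\sum_{j\ge2}f_jz^j,\qquad f_0\in B\cap\gm,\quad f_j\in B.
\]
The substitution $z=f_0(w-1)$ turns the right-hand side into
\[
f_0\Big(w+\sum_{j\ge2}f_jf_0^{j-1}(w-1)^j\Big).
\]
The second factor has the form \eqref{smallequation}. Hence $f$ has a root in $c+(B\cap\gm)$.

\emph{Step 3. Conclusion.}
By Fact \ref{valuations}(a), the inclusion $K\cap\cO\subset B$ extends to a local homomorphism of the henselization of $K\cap\cO$ into $B$. It is injective, because a nonzero ideal of a domain algebraic over $K\cap\cO$ has nonzero intersection with $K\cap\cO$. Let $L\subset R$ be the fraction field of its image. The image is a valuation ring of $L$ dominated by $L\cap\cO$, so it equals $L\cap\cO$. Thus $L$ is henselian, $v(L^\times)=v(K^\times)$, and $L\cap\cO\subset B$.

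Let $t\in\cO$, $E=L(t)$ and $e=[E:L]$. Both residue fields are $\rr$. By Fact \ref{valuations}(b), $v(K^\times)$ has index $e$ in $v(E^\times)$. Choose positive $w_1,\ldots,w_e\in E$ whose values represent the cosets, and positive $b_i\in K$ with $v(b_i)=e\,v(w_i)$. The unit $b_i/w_i^e$ has a positive residue. By Hensel's lemma it is the $e$th power of a positive element of $E$. Therefore $b_i^{1/e}\in E$.

The values of the elements $b_i^{1/e}$ lie in distinct cosets of $v(L^\times)$, so these elements form a basis of $E$ over $L$. Write
\[
t=\sum_{i=1}^e c_ib_i^{1/e},\qquad c_i\in L.
\]
The nonzero terms have distinct values, hence they all lie in $\cO$. For such a term write $c_i=\eta_ic_i'$, where $c_i'\in K$ is positive and $\eta_i$ is a unit of $L\cap\cO$. Then
\[
c_ib_i^{1/e}=\eta_i\big((c_i')^eb_i\big)^{1/e},\qquad (c_i')^eb_i\in K\cap\cO.
\]
This belongs to $B$ by Step 1. So $t\in B$.
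\end{proof}

\section{Convex programs on bounded boxes}\label{secbounded}

\begin{theorem}\label{bounded}
For $\vf:\rr^n\to\rr$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\vf$ is semialgebraic, lower semicontinuous and locally bounded;
\item[(ii)] $\vf$ is the value function of a convex program on a bounded box;
\item[(iii)] $\vf$ is the value function of a program with $Y$ and $Q$ of the form \eqref{separable}.
\end{enumerate}
\end{theorem}

Clearly (iii) implies (ii), and (ii) implies (i) by Fact \ref{necessary}. For the remaining implication we introduce some terminology.

A \emph{block} is a triple $(p,q,k)$, where $p,q\in\rr[x]$, the polynomial $q$ is a sum of squares (possibly zero), and $k$ is an odd positive integer. It defines the sets
\[
I(x)=\argmin_{s\in[0,1]}\Big(\frac{q(x)}{k+1}s^{k+1}-p(x)s\Big).
\]
If $q(x)>0$, then $I(x)$ is the single point of $[0,1]$ nearest to $(p(x)/q(x))^{1/k}$. This point depends continuously on $x\in\{q>0\}$. If $q(x)=0$, then $I(x)$ equals $\{0\}$, $[0,1]$ or $\{1\}$, according as $p(x)$ is negative, zero or positive.

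A \emph{model} consists of blocks $(p_i,q_i,k_i)$, $i=1,\ldots,m$, and a nonnegative function $F\in\cA([0,1]^m)$. Its \emph{value} is the semialgebraic function
\[
\chi(x)=\min\{F(y):y\in I_1(x)\times\cdots\times I_m(x)\}.
\]
A block is \emph{regular} at a point $\alpha$ of the real spectrum if $q(\alpha)>0$.

The main step is to construct a model that stays below $\vf$ near $\alpha$, but is not below $\vf$ at any specialization of $\alpha$.

\begin{lemma}\label{chain}
Let $\vf:\rr^n\to[0,1]$ be semialgebraic and lower semicontinuous, and let $\alpha$ be a point of the real spectrum. There are a model with value $\chi$, all of whose blocks are regular at $\alpha$, and a basic open set $U$ containing $\alpha$, such that
\begin{enumerate}
\item[(a)] $\chi\le\vf$ on $U$,
\item[(b)] $\chi(\beta)\ge\vf(\beta)$ for every specialization $\beta$ of $\alpha$, including $\alpha$.
\end{enumerate}
In particular $\chi(\alpha)=\vf(\alpha)$.
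\end{lemma}

\begin{proof}
We use induction on the length of the chain in Fact \ref{spectrum}(b). If $\alpha$ has no proper specialization, start from the model with no blocks and $F_0=0$, and put $U_0=\rr^n$. Otherwise start from the model, with function $F_0$, and the set $U_0$ that the lemma gives for the first proper specialization of $\alpha$.

Let $\chi_0$ be the value of this initial model. In both cases its blocks are regular at $\alpha$, the set $U_0$ contains $\alpha$, and $0\le\chi_0\le\vf$ on $U_0$. Moreover, $\chi_0(\beta)\ge\vf(\beta)$ for every proper specialization $\beta$ of $\alpha$. Put
\[
t=\sqrt{\vf(\alpha)-\chi_0(\alpha)}\in R_\alpha,\qquad 0\le t\le1.
\]
If $t=0$, the initial model has the required properties. Assume that $t>0$.

By Proposition \ref{fields} for $K=K_\alpha$, we have $t=G\big((b_i^{1/k_i})_i\big)$ for some $G\in\cA([0,1]^l)$. Write $b_i=p_i(\alpha)/q_i(\alpha)$, where $q_i$ is a square and $q_i(\alpha)>0$. Adjoin the blocks $(p_i,q_i,k_i)$, with new variables $y'$. On the open set where all the old and new polynomials $q_i$ are positive, each block defines a single point. There $\chi_0$ is continuous, and so is the function $\gamma$ obtained by evaluating $G$ at the points defined by the new blocks. We have $\gamma(\alpha)=t$.

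By Lemma \ref{neighbourhood} there is a basic open set $U=\{h_1>0,\ldots,h_r>0\}\subset U_0$ containing $\alpha$ on which all $q_i$ and $\gamma$ are positive, and such that
\[
\chi_0+\gamma^2=\vf\quad\text{on }U\cap V_\alpha.
\]
Outside $V_\alpha$ the left-hand side may exceed $\vf$. We measure the excess by
\[
e=\max\Big\{0,\,1-\frac{\vf-\chi_0}{\gamma^2}\Big\}:U\to[0,1].
\]
This function is semialgebraic and upper semicontinuous, and it vanishes on $U\cap V_\alpha$.

Let $h=h_1\cdots h_r$, and let $g$ be the sum of the squares of a finite system of generators of $\gp_\alpha$. The set
\[
Z=\{(x,u,s)\in U\times\rr^2: uh(x)=1,\ 0\le s\le e(x)\}
\]
is closed in $\rr^{n+2}$. Indeed, at a limit point all $h_j$ are nonnegative and $h\ne0$, so $x\in U$. The inequality $s\le e(x)$ persists by upper semicontinuity. On $Z$, the equality $g=0$ implies $s=0$. By Fact \ref{growth}(b),
\[
e^k\le C\,(1+|x|^2+h^{-2})^Ng\quad\text{on }U.
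\]
Since $e\le1$, we may take $k$ odd. Adjoin one more block $(p,q,k)$, with variable $s$, where
\[
p=C\big(1+h^2(1+|x|^2)\big)^Ng,\qquad q=h^{2N}.
\]
It is regular at $\alpha$. On $U$ it defines a single point $w(x)\ge e(x)$, and $w(\alpha)=0$.

Complete the model by the function
\[
F(y,y',s)=F_0(y)+(1-s)G(y')^2,
\]
and let $\chi$ be its value. On $U$ we have
\[
\chi=\chi_0+(1-w)\gamma^2\le\chi_0+(1-e)\gamma^2\le\vf,
\]
which is (a). Also $\chi(\alpha)=\chi_0(\alpha)+t^2=\vf(\alpha)$. Finally, $F\ge F_0\ge0$ on the whole cube. Hence $\chi\ge\chi_0$ on all of $\rr^n$, including the points where a block defines the full interval. This gives (b) for the proper specializations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Assume (i). By Fact \ref{growth}(a), $|\vf|\le M$ for a polynomial $M=C(1+|x|^2)^N$ with $C>0$. If $(P_0,Q,Y)$ has value function $(\vf+M)/(2M)$, then $(2MP_0-M,Q,Y)$ has value function $\vf$. So we may assume that $0\le\vf\le1$.

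Fix a point $\alpha$ of the real spectrum, and take the model from Lemma \ref{chain}, with function $F$ and value $\chi$. Every specialization of $\alpha$ is contained in $\{\chi\ge\vf\}$. Every other point is contained in a set $\{p<0\}$ with $p(\alpha)\ge0$. By Fact \ref{spectrum}(a) there are polynomials $f_1,\ldots,f_r$ such that $f_j(\alpha)\ge0$ for all $j$ and
\[
\{f_1\ge0,\ldots,f_r\ge0\}\subset\{\chi\ge\vf\}.
\]
Adjoin the blocks $(-f_j,0,1)$, with variables $s_j$, and replace $F$ by $F+s_1+\cdots+s_r$. The new model has value
\[
\psi_\alpha(x)=\chi(x)+\#\{j:f_j(x)<0\}.
\]
Since $\chi\ge0$ and $\vf\le1$, we get $\psi_\alpha\ge\vf$ on $\rr^n$. Moreover $\psi_\alpha(\alpha)=\vf(\alpha)$.

Apply Fact \ref{spectrum}(a) again, now to the sets $\{\psi_\alpha=\vf\}$. It shows that $\vf$ is the minimum of finitely many functions $\psi_\alpha$. The minimum of the values of two models, with functions $F_1$ and $F_2$, is again the value of a model. To see this, take the blocks of both in disjoint variables, add the block $(0,0,1)$ with variable $s$, and use the function $sF_1+(1-s)F_2$. Therefore $\vf$ is the value of a single model.

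Write the function of this model as $F(y)=\min_{z\in[0,1]^l}P(y,z)$ with a polynomial $P$, and attach the block $(0,0,1)$ to each $z_j$. It remains to make the exponents equal. Let $k$ be the product of all the $k_i$. The map $s\mapsto s^{k/k_i}$ sends the set defined by $(p_i,q_i,k)$ onto the set defined by $(p_i,q_i,k_i)$. So we may replace each $k_i$ by $k$ if we substitute $y_i^{k/k_i}$ for $y_i$ in $P$. The sum of the objectives of the blocks now has the form \eqref{separable} with $d=k+1$. This proves (iii).
\end{proof}

\begin{example}\label{sqrtexample}
Let $n=1$, $Y=[0,1]^2$, and
\[
Q=\tfrac1{10}y_1^{10}-x^2y_1,\qquad P=y_2^9+\tfrac94y_2^5(y_1-y_2^4)+2(y_1-y_2^4)^2.
\]
The lower level gives $y_1=\min\{1,|x|^{2/9}\}$ and leaves $y_2$ free. As in Proposition \ref{operations}(c), the minimum of $P$ over $y_2$ is $y_1^{9/4}$. Hence $\vf(x)=\min\{1,\sqrt{|x|}\}$.
\end{example}

\begin{remark}
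The function in Example \ref{sqrtexample} cannot be obtained from a convex quadratic lower level on a bounded box. For such a program $\Theta(x)$ is a polytope. Each of its vertices is the unique critical point of $Q(x,\cdot)$ on the affine hull of a face of $Y$. Thus on some interval $(0,\ve)$ the vertices are given by finitely many bounded rational functions of $x$. For small $\ve$ these are Lipschitz, and so is the value function.
\end{remark}

\section{Convex programs on unbounded boxes}\label{secunbounded}

Without a bound on $y$, the lower level can compute $1/h(x)$, and this allows unbounded weights in the penalties. We begin with finite values.

\begin{prop}\label{finitevalues}
Every semialgebraic function $\vf:\rr^n\to\rr$ is the value function of a program with
\[
Y=\rr^m,\qquad Q(x,y)=\sum_{i=1}^m(h_i(x)y_i-1)^2,\qquad h_i\in\rr[x].
\]
\end{prop}

\begin{proof}
We first partition $\rr^n$ into finitely many sets $W=\{g=0,h\ne0\}$ with the following property. The function $\vf|_W$ is continuous, and there are $f,a\in\rr[x,1/h][t]$, with $f$ monic of degree $d\ge1$ and $\deg a<d$, such that
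\begin{equation}\label{simpleroot}
f(x,\vf(x))=0,\qquad a(x,\vf(x))\,\partial_tf(x,\vf(x))=1\quad\text{for }x\in W.
\end{equation}

By Noetherian induction it suffices to find a nonempty Zariski open subset of this kind in each nonempty irreducible algebraic set $V\subset\rr^n$. The graph of $\vf|_V$ is a finite union of nonempty sets given by equations and strict inequalities. Each of them involves an equation that is nonzero in $\rr(V)[t]$, since otherwise its fibres would be open. Let $f$ be the monic squarefree part of the product of these equations, and let $a$ be the inverse of $\partial_tf$ modulo $f$. Then \eqref{simpleroot} holds outside a proper algebraic subset of $V$. The points of discontinuity of $\vf|_V$ form a set of dimension less than $\dim V$, so they also lie in a proper algebraic subset. This gives the partition.

Fix one of the sets $W$. By Fact \ref{finiteness}, the closure of the graph $\Gamma$ of $\vf|_W$ has the form $\bigcup_i\bigcap_j\{g_{ij}(x,t)\ge0\}$. By continuity, it meets $W\times\rr$ exactly in $\Gamma$. Put
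\[
G=t-af,\qquad H=f^2+\prod_i\sum_j(z_{ij}^2-g_{ij})^2.
\]
The function
\[
H_0=\min_zH=f^2+\prod_i\sum_j\min\{g_{ij},0\}^2
\]
is continuous on $W\times\rr$ and vanishes exactly on $\Gamma$.

We claim that the semialgebraic function
\[
\kappa(x)=\sup_{t\ne\vf(x)}\frac{|G(x,t)-\vf(x)|}{H_0(x,t)}
\]
is locally bounded on $W$. Let $x$ range over a compact subset of $W$. By \eqref{simpleroot}, the numerator is $O(|t-\vf(x)|^2)$ near $\Gamma$, while $H_0\ge f^2\ge c|t-\vf(x)|^2$ there for some $c>0$. For large $|t|$ the quotient is bounded because $\deg_tG<2d$ and $f$ is monic. On the remaining compact set $H_0$ is positive. This proves the claim.

The map $x\mapsto(x,1/h(x))$ identifies $W$ with a closed subset of $\rr^{n+1}$. So Fact \ref{growth}(a) gives $\kappa\le C(1+|x|^2+h^{-2})^N$. Consequently,
\[
\vf(x)=\min_{t,z}\big(G+C(1+|x|^2+h^{-2})^NH\big)\quad\text{for }x\in W.
\]
Write the function being minimized as $P_W(x,1/h,t,z)$, where $P_W$ is a polynomial.

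For each $W$ take separate real variables $u,u',t,z$, and put
\[
Q=\sum_W\big((hu-1)^2+(gu'-1)^2\big),\qquad P=\sum_W hu\,(1-gu')\,P_W(x,u,t,z).
\]
The variables $t,z$ are free in the lower level, which corresponds to $h_i=0$ up to an additive constant. On $\Theta(x)$ the factor $hu(1-gu')$ equals $1$ if $x\in W$ and $0$ otherwise. In the first case $u=1/h(x)$. Hence the value function is $\vf$.
\end{proof}

We also need the following well-known property of convex polynomials.

\begin{lemma}\label{convexpoly}
Let $Q$ be a convex polynomial on $\rr^m$, and let $\Lambda=\{u:\partial_uQ\equiv0\}$. Then either $\partial_uQ\equiv-1$ for some $u$, or the set of minimizers of $Q$ is a translate of $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $Q$ is bounded above on a half-line with direction $u$. By convexity $Q$ is nonincreasing on every line with this direction \cite[Theorem 8.6]{Rockafellar}. A convex nonincreasing polynomial on $\rr$ is affine, so $\partial_u^2Q\equiv0$. The Hessian of $Q$ is positive semidefinite, hence it annihilates $u$ everywhere. Thus $\partial_uQ$ is constant.

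If the first alternative fails, every such $u$ therefore lies in $\Lambda$. Then the sublevel sets of $Q$ on $\Lambda^\perp$ are closed convex sets without half-lines, so they are compact. Hence $Q$ has a minimizer in $\Lambda^\perp$. It is unique, because a polynomial that is constant on a segment is constant on the whole line.
\end{proof}

Recall that a set is \emph{Zariski constructible} if it is a finite union of sets $\{g=0,h\ne0\}$.

\begin{theorem}\label{unbounded}
Let $\vf:\rr^n\to[-\infty,+\infty]$.
\begin{enumerate}
\item[(a)] $\vf$ is the value function of a convex program on an unbounded box if and only if it is semialgebraic.
\item[(b)] $\vf$ is the value function of a convex program with $Y=\rr^m$ if and only if it is semialgebraic and $\vf^{-1}(+\infty)$ is Zariski constructible.
\end{enumerate}
In both cases $Q$ can be chosen of degree at most $2$ in $y$.
\end{theorem}

\begin{proof}
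Semialgebraicity is necessary by Fact \ref{necessary}. If $Y=\rr^m$, then by Lemma \ref{convexpoly} we have $\vf(x)=+\infty$ exactly when $\partial_uQ(x,\cdot)\equiv-1$ for some $u$. This is a linear system in $u$ with coefficients in $\rr[x]$. Its solvability is expressed by the vanishing and nonvanishing of minors, so $\vf^{-1}(+\infty)$ is Zariski constructible.

Conversely, let $\vf$ be semialgebraic, and put $S_\pm=\vf^{-1}(\pm\infty)$. Let $\vf_0$ equal $0$ on $S_+\cup S_-$ and $\vf$ elsewhere. Let $\vf_1$ equal $-1$ on $S_-$ and $0$ elsewhere. Proposition \ref{finitevalues} gives polynomials $P_i,Q_i$ for $\vf_i$, $i=0,1$, which we write in disjoint sets of variables $y$. With one more free real variable $s$, put
\[
P=P_0+s^2P_1,\qquad Q=Q_0+Q_1.
\]
This program has value $-\infty$ on $S_-$ and $\vf_0$ elsewhere. It remains to make $\Theta(x)$ empty exactly on $S_+$.

Write $S_+$ as a finite union of sets $S=\{g=0,h_1>0,\ldots,h_r>0\}$. For each of them take new variables $w_0,\ldots,w_r\in[0,+\infty)$, and add to $Q$ the convex quadratic
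\[
Q_S=g^2w_0^2+\sum_{j=1}^r(h_jw_j-w_0)^2-w_0.
\]
Its minimum over $w_1,\ldots,w_r$ is attained and equals $c(x)w_0^2-w_0$, where
\[
c(x)=g(x)^2+\#\{j:h_j(x)\le0\}.
\]
So $Q_S$ has a minimizer if and only if $x\notin S$. This proves (a).

In case (b), write $S_+$ as a finite union of sets $S=\{g=0,h_1\ne0\}$, and use the same $Q_S$ with $r=1$ and $(w_0,w_1)\in\rr^2$. Now $c(x)=g(x)^2$ if $h_1(x)\ne0$, and $c(x)=g(x)^2+1$ otherwise. The conclusion is the same.
\end{proof}

\begin{remark}
The degree $2$ in Theorem \ref{unbounded} is optimal. Let $n=1$, $\vf(x)=1/x^2$ for $x\ne0$, and $\vf(0)=0$. If $Q$ were affine in $y$, then $\Theta(x)$ would be one fixed nonempty face of $Y$ for all small $x>0$. For a point $y^0$ of this face we would get $1/x^2\le P(x,y^0)$, which is impossible.
\end{remark}

\section{Convex programs without selection}\label{secselection}

Every semialgebraic function $\rr^n\to\rr$ has the following form near each point $x_0$ outside a proper algebraic set. There is an irreducible $f\in\rr[x,t]$, of degree $d\ge1$ in $t$, such that $f(x_0,\cdot)$ has $d$ distinct complex roots. The function is the analytic solution $\vf$ of $f(x,\vf(x))=0$ determined by a real root $t_0=\vf(x_0)$.

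\begin{theorem}\label{selection}
For $f$, $x_0$, $t_0$ and $\vf$ as above, the following are equivalent:
\begin{enumerate}
\item[(a)] $t_0$ is the only real root of $f(x_0,\cdot)$;
\item[(b)] there is $Q\in\rr[x,t]$ such that, for all $x$ near $x_0$, we have $\partial_t^2Q(x,\cdot)\ge1$ on $\rr$ and $\vf(x)$ is the minimizer of $Q(x,\cdot)$;
\item[(c)] there is a program $(P,Q,Y)$ such that, for all $x$ near $x_0$, the polynomial $Q(x,\cdot)$ is convex on $\rr^m$, the set $\Theta(x)$ is nonempty, and $P(x,y)=\vf(x)$ for every $y\in\Theta(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). We may assume that $t_0=0$ and $f(x_0,t)=tg(t)$, where $g>0$ on $\rr$. In particular $d$ is odd. As in \cite{KS}, we multiply by a large power of $1+t^2$. We have
\[
\partial_t\big((1+t^2)^Nf\big)=(1+t^2)^{N-1}T_N,\qquad T_N=(1+t^2)\partial_tf+2Ntf.
\]
Let $x=x_0$. On some interval $|t|\le\delta$ the first term of $T_N$ is positive, and the second is nonnegative. For $|t|\ge\delta$ the quotient $(1+t^2)\partial_tf/(t^2g)$ is bounded. So for large $N$ there is $c>0$ with $T_N(x_0,t)\ge2c(1+t^{d+1})$ on $\rr$. Since $\deg_tT_N\le d+1$, it follows that $T_N(x,t)\ge c$ for all $t$ and all $x$ near $x_0$. Take
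\[
Q(x,t)=\frac1c\int_0^t(1+s^2)^Nf(x,s)\,ds.
\]

(b)$\Rightarrow$(c). Take $Y=\rr$ and $P=t$.

(c)$\Rightarrow$(a). Order the field $K=\rr(x)$ so that the coordinates of $x-x_0$ are infinitesimal, and let $R$ be its real closure. The corresponding point $\alpha$ is contained in every ball centred at $x_0$. Hence the properties in (c) hold over $R$ at $\alpha$. Also, $f(x(\alpha),\cdot)$ has as many roots in $R$ as $f(x_0,\cdot)$ has in $\rr$. Put $\tau=\vf(\alpha)$.

Choose a point $y^*$ of the lower level solution set over $R$. Fix those coordinates of $y^*$ that are endpoints of the intervals defining $Y$; they are real numbers. Let $z$ denote the other coordinates, and let $P',Q'\in K[z]$ be the resulting restrictions of $P,Q$. The point $y^*$ gives a local, hence global, minimizer of $Q'$.

Lemma \ref{convexpoly} holds over $R$ by the Tarski--Seidenberg principle. So the set $M=\{\nabla Q'=0\}$ of minimizers is a translate of a subspace $\Lambda$ defined by linear equations over $K$. The points of $M$ close to $y^*$ are lower level solutions. Thus $P'=\tau$ on a nonempty open subset of $M$, and therefore on all of $M$.

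The system $\nabla Q'(z)=0$, $z\in\Lambda^\perp$ has coefficients in $K$ and exactly one solution $z^*$ over $R$. Hence the finite extension $E=K(z^*)$ has exactly one $K$-embedding into $R$. Its other embeddings into $R(\sqrt{-1})$ come in conjugate pairs, so $[E:K]$ is odd. Now $\tau=P'(z^*)\in E$. Since $[E:K(\tau)]$ is odd, every $K$-embedding of $K(\tau)$ into $R$ extends to $E$. So there is only one such embedding. By Gauss's lemma $f$ is irreducible over $K$, and therefore $\tau$ is its only root in $R$. This gives (a).
\end{proof}

\begin{example}
The function $\sqrt{1+x^2}$ has the real conjugate $-\sqrt{1+x^2}$. By Theorem \ref{bounded} it is the value function of a convex program on a cube. By Theorem \ref{selection}, in any convex program with this value function, the optimistic and pessimistic values differ at some point of every open interval. In particular the lower level solution cannot be unique on an open interval.
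\end{example}

\begin{remark}
Convexity on all of $\rr^m$ is essential in Theorem \ref{selection}. The polynomial $y^3/3-(1+x^2)y$ is convex on $Y=[0,+\infty)$, and its unique minimizer there is $\sqrt{1+x^2}$. Note also that Theorem \ref{selection} is local. It does not describe globally the value functions of programs with a unique lower level solution.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDN} M.~Baes, M.~Diehl, I.~Necoara, \emph{Every continuous nonlinear control system can be obtained by parametric convex programming}, IEEE Trans. Automat. Control 53 (2008), 1963--1967.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{BLPV} J.~Bolte, Q.-T.~Le, E.~Pauwels, S.~Vaiter, \emph{Geometric and computational hardness of bilevel programming}, arXiv:2407.12372.

\bibitem{DMM} L.~van den Dries, A.~Macintyre, D.~Marker, \emph{The elementary theory of restricted analytic fields with exponentiation}, Ann. of Math. 140 (1994), 183--205.

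\bibitem{EP} A.~J.~Engler, A.~Prestel, \emph{Valued Fields}, Springer, Berlin, 2005.

\bibitem{Fletcher} R.~Fletcher, \emph{A class of methods for nonlinear programming with termination and convergence properties}, in: Integer and Nonlinear Programming (J.~Abadie, ed.), North-Holland, Amsterdam, 1970, 157--175.

\bibitem{HGL} A.~B.~Hempel, P.~J.~Goulart, J.~Lygeros, \emph{Inverse parametric optimization with an application to hybrid system control}, IEEE Trans. Automat. Control 60 (2015), 1064--1069.

\bibitem{JLLP} V.~Jeyakumar, J.~B.~Lasserre, G.~Li, T.~S.~Pham, \emph{Convergent semidefinite programming relaxations for global bilevel polynomial optimization problems}, SIAM J. Optim. 26 (2016), 753--780.

\bibitem{KS} K.~Kurdyka, S.~Spodzieja, \emph{Convexifying positive polynomials and sums of squares approximation}, SIAM J. Optim. 25 (2015), 2512--2536.

\bibitem{LR} J.-M.~Lion, J.-P.~Rolin, \emph{Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles}, Ann. Inst. Fourier 47 (1997), 859--884.

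\bibitem{Nagata} M.~Nagata, \emph{Local Rings}, Interscience, New York, 1962.

\bibitem{NWY} J.~Nie, L.~Wang, J.~J.~Ye, \emph{Bilevel polynomial programs and semidefinite relaxation methods}, SIAM J. Optim. 27 (2017), 1728--1757.

\bibitem{Rockafellar} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
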